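# Exact product representations for bilattices with implication and their subreducts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rivieccio proved that every implicative bilattice is the twisted square of a generalized Boolean algebra. For the implication–negation subreducts he obtained only an embedding. We prove an isomorphism theorem for every set of basic connectives containing implication and negation, with an arbitrary hoop in place of the Boolean factor. All the resulting classes are finitely based varieties. We also determine which of the corresponding fragments of the Arieli–Avron logic have finitely many finitary extensions; the remaining ones are Q-universal. Without divisibility of the factor, no first-order criterion of our kind exists.

## 1. Introduction

### 1.1 Setting

A *hoop* is a commutative monoid $(L,\cdot,1)$ with an operation $\to$ satisfying
$$x\to x=1,\qquad xy\to z=x\to(y\to z),\qquad x(x\to y)=y(y\to x).$$
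The last law is called *divisibility*. A hoop is ordered by $x\le y\iff x\to y=1$. Its top is $1$, we have $xy\le z\iff x\le y\to z$, and $x\sqcap y=x(x\to y)$ is the meet. Joins $x\sqcup y$ and a bottom need not exist. Examples include generalized Boolean algebras, Brouwerian semilattices, and Heyting, MV- and BL-algebras.

The algebra $L^{\bowtie}$ has universe $L\times L$ and operations
$$\neg(a,b)=(b,a),\qquad (a,b)\supset(c,d)=(a\to c,\ ad),$$
$$(a,b)\otimes(c,d)=(a\sqcap c,\ b\sqcap d),\qquad (a,b)\oplus(c,d)=(a\sqcup c,\ b\sqcup d),$$
$$(a,b)\wedge(c,d)=(a\sqcap c,\ b\sqcup d).$$
The last two require joins in $L$. We omit $\vee$, which is interdefinable with $\wedge$ through $\neg$.

Let $\Sigma\subseteq\{\wedge,\otimes,\oplus\}$. A *$\Sigma$-hoop* is a hoop, equipped with binary joins if $\Sigma$ contains $\wedge$ or $\oplus$. Let $\mathsf V_\Sigma$ be the class of algebras in the language $\{\supset,\neg\}\cup\Sigma$ that embed in $L^{\bowtie}$ for some $\Sigma$-hoop $L$.

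A *twist structure over $L$* is a subset of $L\times L$ that is closed under $\supset$ and $\neg$ and whose first projection is onto $L$.

### 1.2 Known results

Rivieccio's thesis [16] studies the logic $\mathcal{LB}_\supset$ of Arieli and Avron. It proves the following.

- $\mathcal{LB}_\supset$ is algebraized by the variety of implicative bilattices and has no proper consistent extension (§4.3).
- Implicative bilattices are exactly the algebras $L^{\bowtie}$ with $L$ generalized Boolean (§5.1).
- Their $\{\supset,\neg\}$-subreducts, the *I-algebras*, form a variety, and each embeds canonically in such a square (§5.5; see also [17]).

For the full bilattice language, the representation has been extended to Brouwerian factors [5] and to residuated lattices [12]. Cabrer and Priestley [8] give a general framework. It requires a term that merges coordinates, so it produces full products.

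Exact descriptions of proper twist structures are due to Sendlewski [18] for Nelson algebras and to Odintsov [14] for N4-lattices. Extensions to certain residuated factors, such as bounded involutive ones, appear in [2, 6, 7]; see also [15]. These descriptions all use the lattice connectives $\wedge,\vee$.

I know of no exact representation in the language $\{\supset,\neg\}$, even over Boolean factors. The survey [11, §2.2] lists this fragment of Nelson's logic N4 as not yet studied.

### 1.3 New results

For elements of a hoop put
$$x\boxplus_e y=(x\to e)(y\to e)\to e,\qquad g(x,y)=xy,\qquad s(x,y)=x\boxplus_{xy}y .$$
Define a relation on $L\times L$ by
$$(x,y)\sqsubseteq(a,b)\quad\iff\quad xy\le ab\ \text{ and }\ a\boxplus_{xy}b\le x\boxplus_{xy}y .$$

Let $D$ be the filter (upward closed submonoid) of $L$ generated by all elements
$$\delta(c,d)=((c\to d)\to d)\to((d\to c)\to c).$$
Then $W=L/D$ is the largest Wajsberg quotient of $L$. Write $\bar s(u)$ for the image of $s(u)$ in $W$. For a nonempty downset $I\subseteq L$ and a nonempty upset $F\subseteq W$ put
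$$\mathrm{Tw}(I,F)=\{u\in L\times L: g(u)\in I,\ \bar s(u)\in F\}.$$

**Theorem 1 (Exact representation).**

(a) *For every hoop $L$, the relation $\sqsubseteq$ is a preorder. The twist structures over $L$ are exactly its nonempty downsets.*

(b) *For a $\Sigma$-hoop $L$, the twist structures closed under $\Sigma$ are exactly the following.*

| $\Sigma$ | Twist structures |
|---|---|
| $\{\otimes\}$ | $\mathrm{Tw}(I,W)$, with $I$ a downset |
| $\{\oplus\}$ | $\mathrm{Tw}(L,F)$, with $F$ an upset |
| $\{\wedge\}$ | $\mathrm{Tw}(I,F)$, with $I$ a lattice ideal and $F$ a lattice filter |
| $\{\wedge,\otimes\}$ | $\mathrm{Tw}(I,W)$, with $I$ a lattice ideal |
| $\{\wedge,\oplus\}$ | $\mathrm{Tw}(L,F)$, with $F$ a lattice filter |
| containing $\otimes$ and $\oplus$ | $L\times L$ |

(c) *Every member of $\mathsf V_\Sigma$ is isomorphic to one of these structures, over a $\Sigma$-hoop that is unique up to isomorphism. The homomorphisms $A\to A'$ between them are exactly the maps $\varphi\times\varphi$, where $\varphi$ is a homomorphism of $\Sigma$-hoops and $(\varphi\times\varphi)(A)\subseteq A'$.*

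Thus $\mathsf V_\Sigma$ is equivalent to the category of these pairs $(L,A)$.

The last row of (b) gives the product representations of [16] and [5]. The row $\{\wedge\}$ gives Odintsov's theorem when $L$ is Brouwerian, and for bounded $L$ it overlaps with the residuated results cited above. Here it holds for all hoops with joins. The main new assertion is (a). It covers the I-algebras and the implication–negation subreducts of N4-lattices.

**Theorem 2.** *Each $\mathsf V_\Sigma$ is a finitely based variety. It is the equivalent algebraic semantics of the logic, in the language $\{\supset,\neg\}\cup\Sigma$, of the matrices $(L^{\bowtie},\{1\}\times L)$.*

Let $\mathbf 4=\mathbf 2^{\bowtie}$, with elements $\mathsf t=(1,0)$, $\mathsf f=(0,1)$, $\top=(1,1)$ and $\bot=(0,0)$. Let $\mathsf B_\Sigma$ be the quasivariety generated by $\mathbf 4$ in the language $\{\supset,\neg\}\cup\Sigma$. It algebraizes the corresponding fragment of $\mathcal{LB}_\supset$, so its subquasivarieties correspond dually to the finitary extensions of that fragment.

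A quasivariety is *Q-universal* if the subquasivariety lattice of every quasivariety of finite type is a homomorphic image of a sublattice of its own.

**Theorem 3.**

(a) *If $\Sigma\subseteq\{\otimes\}$, then $\mathsf B_\Sigma$ is Q-universal. In particular, the variety of I-algebras has $2^{\aleph_0}$ subquasivarieties.*

(b) *For every other $\Sigma$, the class $\mathsf B_\Sigma$ has finitely many subquasivarieties.*

(c) *$\mathsf B_\Sigma$ has no proper nontrivial subquasivariety if and only if $\otimes,\oplus\in\Sigma$.*

For comparison, I-algebras have only four proper nontrivial subvarieties [16]. The variety algebraizing the implication–negation fragment of intuitionistic logic is not Q-universal [13].

Twist structures make sense over every commutative integral residuated lattice. The next result shows that divisibility cannot simply be dropped from Theorem 1(a).

**Proposition 4.** *No first-order formula defines the relation "$u$ belongs to the least twist structure containing $v$" in all commutative integral residuated chains.*

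## 2. The preorder

Let $\mathbb M$ be the hoop $[0,1]$ with
$$xy=\max(0,x+y-1),\qquad x\to y=\min(1,1-x+y).$$
Juxtaposition always denotes the hoop product, while $+$ and $-$ are the real operations.

For a finite poset $P$, let $H(P)$ consist of the maps $f:P\to[0,1]$ such that
$$f(p)>0\ \text{ and }\ q>p\quad\Longrightarrow\quad f(q)=1.$$
This is a hoop, called a *poset product*. Its product and order are pointwise, and
$$(f\to h)(p)=\begin{cases}f(p)\to h(p)&\text{if } f(q)\le h(q)\text{ for all }q>p,\\ 0&\text{otherwise.}\end{cases}$$

We use three published facts.

1. Hoops have the finite embeddability property [4].
2. Every finite hoop is a poset product of finite MV-chains, and hence embeds in some $H(P)$ [10].
3. Wajsberg hoops, defined by $(x\to y)\to y=(y\to x)\to x$, satisfy all identities of $\mathbb M$ [3, 4]. In particular, they are lattices with $x\sqcup y=(x\to y)\to y$.

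By the first two, *a quasi-identity valid in all $H(P)$ is valid in all hoops*.

Two further observations follow from the definition of $H(P)$. Restriction to an upset of $P$ is a homomorphism. The set
$$H_p=\{f: f(q)=1\text{ for all }q>p\}$$
is a subhoop, and evaluation at $p$ is a homomorphism $H_p\to\mathbb M$.

In $\mathbb M$ we have
$$e\le xy\quad\Longrightarrow\quad x\boxplus_e y=\min(1,x+y-e)=\min(1,x+y).\tag{1}$$
The second equality holds because $e=0$ when $x+y<1$, and $e\le x+y-1$ otherwise. Consequently, in $\mathbb M$,
$$(x,y)\sqsubseteq(a,b)\quad\iff\quad x+y\text{ lies between }1\text{ and }a+b,\tag{2}$$
endpoints included.

For a pair $u=(x,y)$ over $H(P)$, define the upset
$$T(u)=\{p: x,y\in H_p\}.$$
We shall use the following repeatedly:
$$\text{if }p\notin T(u),\text{ then there is }q>p\text{ with }q\in T(u)\text{ and }(xy)(q)<1.\tag{3}$$
Indeed, take a maximal $q>p$ with $(xy)(q)<1$.

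**Lemma 5.** *Over $H(P)$, we have $u\sqsubseteq v$ if and only if $u(p)\sqsubseteq v(p)$ in $\mathbb M$ for all $p\in T(u)$. In that case $T(u)\subseteq T(v)$.*

*Proof.* Write $u=(x,y)$, $v=(a,b)$ and $e=xy$. By (3), $e$ vanishes outside $T(u)$. So either side of the equivalence implies $e\le ab$, and hence $T(u)\subseteq T(v)$. Terms in $x,y,a,b$ are then evaluated pointwise on $T(u)$. This proves the forward implication.

For the converse put $f=(a\boxplus_e b)(x\to e)(y\to e)$. We must show that $f\le e$. This holds on $T(u)$ by assumption. If $p\notin T(u)$, take $q$ as in (3). Then $f(q)\le e(q)<1$, so $f(p)=0$. ∎

The relation $\sqsubseteq$ is plainly reflexive. By (2) and Lemma 5 it is transitive over every $H(P)$, and therefore over every hoop.

**Lemma 6 (Transfer).** *Let $u,v$ be pairs of hoop terms in $z_1,\dots,z_n$. Suppose that*

- *in every hoop, $u=(1,1)$ implies $z_1=\dots=z_n=1$, and*
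- *$u\sqsubseteq v$ holds identically in $\mathbb M$.*

*Then $u\sqsubseteq v$ holds identically in every hoop.*

*Proof.* It suffices to work in $H(P)$. Let $p\in T(u)$. Restricting to the upset $\{q:q>p\}$ and using the first hypothesis, we get $z_i\in H_p$ for all $i$. The second hypothesis now gives $u(p)\sqsubseteq v(p)$. Apply Lemma 5. ∎

For $c\in L$ define the *moves*
$$\sigma_c(a,b)=(c\to a,\ cb),\qquad \tau_c(a,b)=(ca,\ c\to b).$$
Thus $\tau_c=\neg\sigma_c\neg$, and $w\supset v=\sigma_c(v)$ where $c$ is the first coordinate of $w$.

**Lemma 7.** *In every hoop:*

(i) $\sigma_c(a,b)\sqsubseteq(a,b)$;

(ii) *if $a\le x$, then* $(x,\ b(x\to a))\sqsubseteq(a,b)$;

(iii) $(\delta(c,d)\,a,\ b\sqcap(a\to cd))\sqsubseteq(a,b)$.

*Proof.* Apply Lemma 6, writing $a\sqcap x$ for $a$ in (ii). In each case, if the left pair is $(1,1)$ then all variables equal $1$. It remains to compute the coordinate sum of the left pair in $\mathbb M$.

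In (i), put $r=1-c$. The sum is $\min(1,a+r)+\max(0,b-r)$. It equals $a+b$, or $1$, or $1+b-r$ with $1-a\le r\le b$, or $a+r$ with $b\le r\le1-a$.

In (ii) the sum is $\max(x,a+b)$. In (iii) we have $\delta(c,d)=1$, and the sum is $\min(a+b,1+cd)$.

All these sums lie between $1$ and $a+b$, so (2) applies. ∎

We also need a common lower bound of two pairs that is given by terms. For $u=(x,y)$ and $v=(a,b)$ put
$$y'=y\sqcap(x\to ab),\qquad z=xy',\qquad y^*=\big((a\boxplus_z b)\to(x\boxplus_z y')\big)\to y',$$
and let $m(u,v)=(x,y^*)$.

**Lemma 8.** *In every hoop, $m(u,u)=u$, $m(u,v)\sqsubseteq u$ and $m(u,v)\sqsubseteq v$. In every Wajsberg hoop, $s(v)\to s(u)\le y^*\to y$.*

*Proof.* If $u=v$, then $y'=y$ and $y^*=1\to y=y$.

In $\mathbb M$ we have $x+y'=\min(x+y,\max(1,a+b))$. Since $z\le ab$, formula (1) gives
$$x+y^*=\max\big(x+y',\min(1,a+b)\big)=\operatorname{median}(1,\ x+y,\ a+b).$$
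By (2), $m(u,v)\sqsubseteq u$ and $m(u,v)\sqsubseteq v$ in $\mathbb M$.

In any hoop, $x=1$ gives $z=y'$ and $x\boxplus_z y'=1$, so $y^*=y\sqcap ab$. Hence $m(u,v)=(1,1)$ forces $x=y=a=b=1$, and Lemma 6 applies.

The last claim is an identity, so we check it in $\mathbb M$. It is trivial if $y^*\le y$. Otherwise the median exceeds $x+y$, so it equals $\min(1,a+b)=s(v)$, while $x+y=s(u)$. Then $y^*-y=s(v)-s(u)$, and equality holds. ∎

## 3. Six moves suffice

The central step is a converse to Lemma 7(i), with a uniform bound on the number of moves.

**Proposition 9.** *Let $u=(x,y)\sqsubseteq(a,b)$ over a hoop. Put $e=xy$ and $s=s(u)$, and define*
$$\begin{aligned}
(x_1,y_1)&=\tau_{s\to x}\,\sigma_{(b\to e)\sqcap(s\to a)}(a,b),\\
(x_2,y_2)&=\sigma_{x\to x_1}(x_1,y_1), &\quad (x_3,y_3)&=\tau_{x_2\to x}(x_2,y_2),\\
(x_4,y_4)&=\tau_{y\to y_3}(x_3,y_3), & (x_5,y_5)&=\sigma_{y_4\to y}(x_4,y_4).
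\end{aligned}$$
*Then $(x_5,y_5)=u$.*

*Proof.* The assertion is a quasi-identity, so we work in $H(P)$. Put $T=T(u)$.

*Step 1: $(x_1,y_1)$ agrees with $u$ on $T$.* By Lemma 5, we may compute in $\mathbb M$ at each point of $T$. The first move gives
$$\big(\min(1,a+r),\ \max(0,b-r)\big),\qquad r=\max(0,\ b-e,\ s-a).$$
By (2) there are two cases.

- If $a+b\le x+y\le1$, then $e=0$, $s=x+y$ and $r=s-a\ge b$.
- If $1\le x+y\le a+b$, then $s=1$, $e=x+y-1$ and $r=b-e\ge1-a$.

In both cases the result is $(s,e)$, with $s\ge x$ and $s+e=x+y$. The second move gives $(x,e+s-x)=(x,y)$.

*Step 2: if $f,f'$ agree with $x$ on $T$, and $h$ agrees with $y$ on $T$, then $c=f\to f'$ satisfies*
$$ch=h=c\to h.\tag{4}$$
We have $c=1$ on $T$. To prove $ch=h$, let $p\notin T$ with $h(p)>0$. We show that $c(p)=1$, that is, $f(r)\le f'(r)$ for all points $r\ge p$.

This is clear for $r\in T$. For $r\notin T$, choose $q>r$ as in (3). Since $q>p$, we have $y(q)=h(q)=1$. Hence $f(q)=x(q)<1$, and so $f(r)=0$. This proves $ch=h$.

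The element $c\to h$ also agrees with $y$ on $T$. Applying the first equality to it gives $c\to h=c(c\to h)\le h$. The reverse inequality always holds, so (4) follows.

*Step 3.* By (4), $y_2=y_1$. The element $x_2=(x\to x_1)\to x_1$ lies above $x$ and agrees with $x$ on $T$. By (4) again,
$$(x_3,y_3)=\big(x_2\sqcap x,\ (x_2\to x)\to y_1\big)=(x,y_1).$$
The same argument with the coordinates interchanged gives $(x_5,y_5)=(x,y)$. ∎

**Proof of Theorem 1(a).** A twist structure is closed under every $\sigma_c$, because each $c\in L$ is the first coordinate of one of its elements. It is therefore closed under every $\tau_c$. By Proposition 9 it is a downset.

Conversely, let $A$ be a nonempty downset. The definition of $\sqsubseteq$ gives $\neg v\sqsubseteq v$, and Lemma 7(i) gives $w\supset v\sqsubseteq v$. So $A$ is closed under $\neg$, $\supset$ and all moves. If $(a,b)\in A$ and $x\in L$, then $\tau_x\sigma_a(a,b)=(x,x\to ab)\in A$. Hence the first projection is onto. ∎

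## 4. The lattice connectives

The quotient map $L\to W$ preserves existing binary joins, since $(x\sqcup y)\to z=(x\to z)\sqcap(y\to z)$. By (1) and the validity in $W$ of all identities of $\mathbb M$, we have:

- **(W1)** $u\sqsubseteq v$ implies $g(u)\le g(v)$ and $\bar s(v)\le\bar s(u)$.
- **(W2)** $g$ and $\bar s$ are monotone for the coordinatewise order.
- **(W3)** If $L$ has joins, then $\bar s(u\wedge v)\ge\bar s(u)\sqcap\bar s(v)$ and $g(u\wedge v)\le g(u)\sqcup g(v)$.

The first part of (W3) uses $\min(x,a)+\max(y,b)\ge\min(x+y,a+b)$. The second uses the distributivity of products over joins.

By (W1), each $\mathrm{Tw}(I,F)$ is a $\sqsubseteq$-downset. It contains $(1,e)$ for $e\in I$, because $s(1,e)=1$. So it is a twist structure.

Below, ${\downarrow}A$ and ${\uparrow}A$ denote closures in the *coordinatewise* order.

**Lemma 10.** *Let $A$ be a twist structure. Put $I=g(A)$, and let $F$ be the upset of $W$ generated by $\bar s(A)$. Then $I$ is a downset, ${\downarrow}A=\mathrm{Tw}(I,W)$ and ${\uparrow}A=\mathrm{Tw}(L,F)$.*

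*Proof.* If $v\in A$ and $e\le g(v)$, then $(1,e)\sqsubseteq v$. Hence $I$ is a downset. Applying $\tau_x$ gives
$$(x,x\to e)\in A\qquad(x\in L,\ e\in I).\tag{5}$$
Since $(x,y)\le(x,x\to xy)$, we get $\mathrm{Tw}(I,W)\subseteq{\downarrow}A$. The reverse inclusion and the inclusion ${\uparrow}A\subseteq\mathrm{Tw}(L,F)$ follow from (W2).

By Lemma 7(iii) and symmetry, ${\uparrow}A$ is closed under multiplying either coordinate by any $\delta(c,d)$. Every element of $D$ lies above a finite product of such elements. So ${\uparrow}A$ is closed under multiplying a coordinate by any element of $D$.

Now let $u=(x,y)$ and $v\in A$ satisfy $\bar s(v)\le\bar s(u)$. By Lemma 8, $m(u,v)=(x,y^*)\in A$ and $y^*\to y\in D$. Hence
$$u\ge(x,\ y^*(y^*\to y))\in{\uparrow}A.\qquad∎$$

**Proof of Theorem 1(b).** The listed sets are closed under the stated operations by (W2) and (W3). Conversely, let $A$ be a twist structure, with $I$ and $F$ as in Lemma 10.

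*Suppose $A$ is closed under $\otimes$.* If $e=xy\in I$, then (5) gives
$$(x,y)=(x,x\to e)\otimes(y\to e,y)\in A.$$
So $A={\downarrow}A=\mathrm{Tw}(I,W)$.

*Suppose $A$ is closed under $\oplus$.* If $(a,b)\in A$ and $a\le x$, then Lemma 7(ii) gives
$$(x,b)=(a,b)\oplus(x,b(x\to a))\in A.$$
By symmetry, $A={\uparrow}A=\mathrm{Tw}(L,F)$.

*Suppose $A$ is closed under $\wedge$.* Let $(a,b)\le(x,y)\le(c,d)$, with the outer pairs in $A$. Since $\sigma_{d\to y}(c,d)=((d\to y)\to c,\ y)$, Lemma 7(ii) gives
$$(x,y)=(x,b(x\to a))\wedge\sigma_{d\to y}(c,d)\in A.$$
Thus $A={\downarrow}A\cap{\uparrow}A=\mathrm{Tw}(I,F)$. The set $I$ is an ideal because $(1,e)\wedge(1,e')=(1,e\sqcup e')$.

To see that $F$ is a lattice filter, take $v=(a,b)$ and $v'=(a',b')$ in $A$, and put $e=aba'b'$. Then $A$ contains
$$w=\sigma_{b\to e}(v)\wedge\sigma_{b'\to e}(v')=\big(((b\to e)\to a)\sqcap((b'\to e)\to a'),\ e\big).$$
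In $\mathbb M$ the first coordinate is $\min(s(v),s(v'))$, and $e=0$ whenever this minimum is below $1$. So $s(w)=s(v)\sqcap s(v')$ is an identity of $\mathbb M$. It follows that $\bar s(v)\sqcap\bar s(v')=\bar s(w)\in F$.

Combining these cases gives the table. In the last row, $A={\uparrow}A$ contains $(1,1)$, and so $A={\downarrow}A=L\times L$. ∎

## 5. A finite equational basis

The quotient construction below is the standard one for twist structures. We follow [16, §5.5], including its use of the term
$$u\circ v=\neg(u\supset\neg v).$$
The new ingredient is (A6). It makes the canonical map injective without assuming that the factor is idempotent.

Consider the identities

- **(A1)** $\neg\neg u=u$;
- **(A2)** $(u\supset(v\supset v))\supset w=w$;
- **(A3)** $(u\circ v)\supset w=u\supset(v\supset w)=v\supset(u\supset w)$;
- **(A4)** $(u\supset v)\supset(u\supset w)=(v\supset u)\supset(v\supset w)$.

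They hold in $L^{\bowtie}$. Indeed, the first projection takes $\circ,\supset$ to $\cdot,\to$, and we have $\sigma_1=\mathrm{id}$ and $\sigma_c\sigma_d=\sigma_{cd}$.

Let $A$ satisfy (A1)–(A4), and put
$$E=\{d\in A: d\supset w=w\text{ for all }w\}.$$
By (A2), $u\supset(v\supset v)\in E$. Taking $u\in E$ gives $v\supset v\in E$. Hence $d\in E$ if and only if $d=d\supset d$, and $u\supset d\in E$ whenever $d\in E$.

Write $u\preceq v$ if $u\supset v\in E$. This condition is an equation. The relation is reflexive. It is also transitive: if $u\preceq v\preceq w$, then
$$u\supset w=(u\supset v)\supset(u\supset w)=(v\supset u)\supset(v\supset w)\in E.$$
Let $\sim$ be the associated equivalence. By (A4),
$$u\sim v\quad\iff\quad u\supset w=v\supset w\text{ for all }w.\tag{6}$$

By (6) and (A3), $\sim$ is compatible with $\circ$ and with the first argument of $\supset$. Also, (A3) gives $u\circ v\preceq w\iff u\preceq v\supset w$. So $v\preceq v'$ implies $(u\supset v)\circ u\preceq v\preceq v'$, whence $u\supset v\preceq u\supset v'$. Thus $\sim$ is a congruence of $(A,\circ,\supset)$.

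By (6), (A3) and (A4), the quotient $L_A$ is a hoop with unit $E$. The map
$$h:A\to L_A^{\bowtie},\qquad h(u)=([u],[\neg u])$$
preserves $\neg$ by (A1). It preserves $\supset$ because $\neg(u\supset v)=u\circ\neg v$.

To handle $\Sigma$, put $k(u,v)=u\circ(u\supset v)$. This term induces the meet of $L_A$. Put $j(u,v)=u\oplus v$ if $\oplus\in\Sigma$, and $j(u,v)=\neg(\neg u\wedge\neg v)$ if $\oplus\notin\Sigma$ but $\wedge\in\Sigma$. Let **(A5)** consist of those of the following conditions that are in the language:
$$u\preceq j(u,v),\qquad v\preceq j(u,v),\qquad k(u\supset w,v\supset w)\preceq j(u,v)\supset w,$$
$$\begin{aligned}
u\otimes v&\sim k(u,v),&\quad \neg(u\otimes v)&\sim k(\neg u,\neg v),\\
u\oplus v&\sim j(u,v),& \neg(u\oplus v)&\sim j(\neg u,\neg v),\\
u\wedge v&\sim k(u,v),& \neg(u\wedge v)&\sim j(\neg u,\neg v).
\end{aligned}$$
These amount to finitely many identities, all valid in $L^{\bowtie}$. The first line makes $[j(u,v)]$ the join of $[u]$ and $[v]$. The others say that $h$ preserves $\Sigma$.

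Finally, apply Proposition 9 to $m(u,v)\sqsubseteq u$ and to $m(u,v)\sqsubseteq v$. This gives two sequences of six moves, taking $u$ and $v$ respectively to $m(u,v)$. Their subscripts are fixed hoop terms in the four coordinates of $u$ and $v$. Translate them as follows:

- replace the four coordinates by $u,\neg u,v,\neg v$;
- replace $\cdot$ and $\to$ by $\circ$ and $\supset$;
- write $c\supset w$ for $\sigma_c(w)$, and $\neg(c\supset\neg w)$ for $\tau_c(w)$.

We obtain $\{\supset,\neg\}$-terms $\alpha(u,v)$ and $\beta(u,v)$, both evaluating to $m(u,v)$ in every $L^{\bowtie}$. Hence every $L^{\bowtie}$ satisfies

- **(A6)** $\alpha(u,v)=\beta(u,v)$ and $\alpha(u,u)=u$.

**Proof of Theorem 2 and Theorem 1(c).** Let $A$ satisfy (A1)–(A6), and suppose $h(u)=h(v)$. Then $u\sim v$ and $\neg u\sim\neg v$. So each translated subscript takes $\sim$-equivalent values at $(u,u)$, $(u,v)$ and $(v,v)$. By (6), equivalent subscripts define the same move. Since $\alpha$ applies its moves to its first argument and $\beta$ to its second,
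$$u=\alpha(u,u)=\alpha(u,v)=\beta(u,v)=\beta(v,v)=v.$$
Thus $h$ is an isomorphism onto a twist structure over $L_A$ closed under $\Sigma$. In particular, (A1)–(A6) axiomatize $\mathsf V_\Sigma$.

In a twist structure over $L$, we have $u\sim v$ exactly when $u$ and $v$ have the same first coordinate. Hence $L\cong L_A$. A homomorphism of twist structures preserves the equationally defined relation $\sim$, so it induces a homomorphism $\varphi$ of the $\Sigma$-hoops. As it commutes with $\neg$, it equals $\varphi\times\varphi$. The converse is clear.

Finally, $u\in\{1\}\times L$ if and only if $u=u\supset u$. Also, $u=v$ if and only if
$$u\supset v,\quad v\supset u,\quad\neg u\supset\neg v,\quad\neg v\supset\neg u$$
all lie in $\{1\}\times L$. These two equivalences establish algebraizability. ∎

## 6. Extensions of the four-valued fragments

Write $Q(\mathcal K)$ for the quasivariety generated by $\mathcal K$. We use the standard fact that, in finite type, a finite member of $Q(\mathcal K)$ embeds in a finite product of members of $\mathcal K$.

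The class $\mathsf B_\Sigma$ is locally finite. Its finite members are the twist structures closed under $\Sigma$ over finite power sets $\mathbf 2^V$. For these, $W=L$, $g(x,y)=x\cap y$ and $s(x,y)=x\cup y$.

**Proof of Theorem 3(b).** It suffices to show that $Q(A)$ takes finitely many values as $A\le\mathbf 4^V$ ranges over these finite members. Let $A_p\le\mathbf 4$ be the projection of $A$ at $p\in V$.

Suppose $\wedge\in\Sigma$. By Theorem 1(b), $A=\mathrm{Tw}(I,F)$ with $I$ and $F$ principal. Membership is then a separate condition at each point, so $A=\prod_p A_p$. Repeating a factor does not change the generated quasivariety. Hence $Q(A)$ depends only on the set $\{A_p:p\in V\}$.

Suppose $\oplus\in\Sigma$. Then $A={\uparrow}A$. Since $\{\top\}$ is a subalgebra of $\mathbf 4$, each $A_p$ embeds in $A$ by placing $\top$ at all other points. Hence $Q(A)=Q(\{A_p:p\in V\})$.

In both cases there are finitely many possibilities. ∎

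**Proof of Theorem 3(c).** If $\otimes,\oplus\in\Sigma$, every nontrivial finite member is a power of $\mathbf 4$, and so generates $\mathsf B_\Sigma$.

If $\otimes\notin\Sigma$, then $\{\mathsf t,\mathsf f,\top\}$ is a subalgebra satisfying $(\neg u\supset u)\supset u=u\supset u$. If $\oplus\notin\Sigma$, then $\{\mathsf t,\mathsf f,\bot\}$ is a subalgebra satisfying $u\supset u=v\supset v$. Both identities, which are taken from [16], fail in $\mathbf 4$. ∎

For (a) we use the criterion of Adams and Dziobiak [1]. A quasivariety of finite type is Q-universal if it contains finite algebras $A_X$, indexed by the finite sets $X\subseteq\mathbb N$, such that:

- **(P1)** $A_\emptyset$ is trivial.
- **(P2)** $A_{Y\cup Z}\in Q(A_Y,A_Z)$.
- **(P3)** If $X\ne\emptyset$ and $A_X\in Q(A_Y)$, then $X=Y$.
- **(P4)** If $A_X$ embeds in $B\times C$, where $B,C$ are finite members of the quasivariety generated by the whole family, then $X=Y\cup Z$ for some $Y,Z$ with $A_Y\in Q(B)$ and $A_Z\in Q(C)$.

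**Proof of Theorem 3(a).** For a finite loopless graph $G$ without isolated vertices, put
$$A(G)=\{(x,y)\in\mathbf 2^{V(G)}\times\mathbf 2^{V(G)}: x\cap y\text{ is independent in }G\}.$$
By Theorem 1(b), this algebra belongs to $\mathsf B_\Sigma$.

We claim that the homomorphisms $A(G')\to A(G)$ are exactly the maps
$$(x,y)\mapsto(\gamma^{-1}x,\gamma^{-1}y),$$
where $\gamma:G\to G'$ is a graph homomorphism.

By Theorem 1(c), they come from the hoop homomorphisms $\varphi:\mathbf 2^{V(G')}\to\mathbf 2^{V(G)}$ that preserve independence. Each coordinate of a hoop homomorphism between these power sets is either constantly $1$ or evaluation at a vertex. So $\varphi(x)=N\cup\gamma^{-1}x$ for some $N\subseteq V(G)$ and some map $\gamma:V(G)\setminus N\to V(G')$.

Suppose $r\in N$, and let $r'$ be a neighbour of $r$. If $r'\in N$, then $\varphi(\emptyset)$ contains an edge. Otherwise $\varphi(\{\gamma(r')\})$ does. Hence $N=\emptyset$. Finally, $\gamma^{-1}$ preserves independence exactly when $\gamma$ sends edges to edges. This proves the claim.

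By Erdős's theorem [9], there are finite graphs $G_0,G_1,\dots$ of chromatic number at least $3$ such that the girth and chromatic number of $G_j$ exceed $|V(G_i)|$ for all $i<j$. Choose each to be vertex-critical. Then each $G_i$ is connected, and all its endomorphisms are onto.

For $i<j$ there is no homomorphism $G_j\to G_i$, by chromatic number. There is none from $G_i$ to $G_j$ either, since its image would be a forest.

Let $G_X$ be the disjoint union of the $G_i$ with $i\in X$, and put
$$A_X=A(G_X)=\prod_{i\in X}A(G_i).$$
A graph homomorphism $G_Y\to G_X$ exists only if $Y\subseteq X$, and its image is then exactly $V(G_Y)$. Therefore:
$$\text{a homomorphism }A_X\to A_Y\text{ exists only if }Y\subseteq X,\text{ and has the same kernel as the projection.}\tag{7}$$

Conditions (P1) and (P2) are immediate. In (P3), the homomorphisms $A_X\to A_Y$ separate the points of the nontrivial algebra $A_X$. So (7) gives $X=Y$.

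For (P4), embed $B$ in a finite product of algebras $A(G_i)$, and let $Y$ be the set of indices used. By (7), $Y\subseteq X$, and the map $A_X\to B$ has the same kernel as the projection onto $A_Y$. So $A_Y$ embeds in $B$. Obtain $Z$ from $C$ in the same way. Since $A_X\to B\times C$ is injective, $X=Y\cup Z$. ∎

## 7. Failure without divisibility

**Proof of Proposition 4.** Over any commutative integral residuated chain, the least twist structure containing $v$ consists of the pairs reachable from $v$ by finitely many applications of $\neg$ and the maps $\sigma_c$. This set has full projection, as in the proof of Theorem 1(a). We construct chains in which the number of steps required is unbounded.

For $n\ge3$ let
$$S_n=\{[k,j]:0\le j\le k<n\}\cup\{\infty\},$$
with $j,k$ integers. The product is coordinatewise addition, with value $\infty$ when the first coordinate reaches $n$, and $\infty$ is absorbing. Order $S_n$ by the dual of the lexicographic order, with $\infty$ at the bottom.

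This is a finite commutative integral residuated chain with unit $[0,0]$. The residual $c\to a$ is the lexicographically least $z$ such that $z+c$ is lexicographically at least $a$, where $\infty$ counts as lexicographically greatest.

Put $\ell[k,j]=k$ and $\ell(\infty)=n$. Then
$$\ell(c\to a)\le\max(0,\ \ell(a)-\ell(c)+1),\qquad \ell(cb)=\min(n,\ \ell(b)+\ell(c)).$$
Call $\ell(a)+\ell(b)$ the *weight* of $(a,b)$. One step takes a pair of weight $w$ to a pair of weight at most $\max(n,w+1)$. The pair $v_n=([0,0],\infty)$ has weight $n$. So reaching weight $2n-2$ from $v_n$ takes at least $n-2$ steps.

That weight can be reached. First, $\tau_{[n-1,0]}(v_n)=([n-1,0],[1,0])$. Now consider a pair $([n-1,j],[l,i])$ with $1\le l\le n-2$.

- If $j<n-1$, then $\tau_{[1,1]}\sigma_{[1,0]}$ takes it to $([n-1,j+1],[l,\max(0,i-1)])$.
- If $j=n-1$, then $\sigma_{[1,0]}$ takes it to $([n-1,0],[l+1,i])$.

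Repeating these steps, we reach a pair $u_n$ of weight $2n-2$.

Suppose a first-order formula defined reachability in all the chains in question. In a nonprincipal ultraproduct of the $S_n$, the pair $(u_n)$ would then be reachable from $(v_n)$, say in $k$ steps. Reachability in $k$ steps is first-order. By Łoś's theorem, $u_n$ would be reachable from $v_n$ in $k$ steps for infinitely many $n$, a contradiction. ∎
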